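\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{question}[equation]{Question}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cl}{cl}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\wY}{\mathsf{Y}}
\newcommand{\wYb}{\overline{\mathsf{Y}}}
\newcommand{\wU}{\mathsf{U}}
\newcommand{\wT}{\mathsf{T}}
\newcommand{\wH}{\mathsf{H}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\emph}{\textbf}

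\title[Haiman's conjecture with one cell in the third column]
{Haiman's conjecture with one cell in the third column, by way of counting corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haiman conjectured that the monomial characters of the Hecke algebra of the symmetric group take nonnegative, unimodal values on the Kazhdan--Lusztig basis.
This extends the elementary positivity of $q$-chromatic quasisymmetric functions from Hessenberg varieties to their singular relatives.
We prove the conjecture, including unimodality, for every permutation and every shape $(3,2^j,1^k)$, and we give a cancellation-free rule for the values.
The main step is a comparison of bases: the Kazhdan--Lusztig basis agrees with Kuperberg's basis of $A_2$ webs modulo an ideal which these characters do not see.
We do not settle the conjecture in general, and we explain where the argument stops.
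\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

These notes are about the following conjecture (the notation is in Section~\ref{sec:char}):
\begin{conjecture}[{\cite[Conjecture 2.1]{haiman}}]\label{conj:haiman}
  For all $\lambda \vdash n$ and $w \in S_n$, the polynomial $\phi^\lambda(q^{\ell(w)/2} C_w)$ has nonnegative integer coefficients, which are symmetric and unimodal about $q^{\ell(w)/2}$.
\end{conjecture}

Brosnan and Chow \cite{brosnan-chow} and Guay-Paquet \cite{guay-paquet} showed that the $q$-chromatic quasisymmetric function of a unit interval graph is, up to the involution $\omega$, the character of the cohomology of a regular semisimple Hessenberg variety.
Much of the interest in that theorem came from the hope of showing that this cohomology is a permutation representation.
This is now known, by work of Hikita \cite{hikita} for $q=1$ and of OpenAI \cite{openai} degree by degree.
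Hessenberg varieties are smooth members of a larger family, the Lusztig varieties, with one variety for each $w \in S_n$.
Conjecture~\ref{conj:haiman} asks for the same positivity in the intersection cohomology of all of them (see \cite{abreu-nigro}).

Much less is known when $w$ is arbitrary.
Shapes with at most two columns can be treated in the Temperley--Lieb algebra \cite{fan-green, rhoades-skandera, css}.
McNulty recently proved the conjecture for hooks \cite{mcnulty-hooks}, and verified it by computer for $n \leq 10$ \cite{mcnulty-ten}.

We have not been able to prove or disprove Conjecture~\ref{conj:haiman}, and what follows falls well short of it.
What we can do is add one cell in the third column.
Write $[2] = q^{1/2} + q^{-1/2}$ and $[3] = q + 1 + q^{-1}$.

\begin{theorem}\label{thm:main}
  Let $\lambda \vdash n$ satisfy $\lambda_1 \leq 3$ and $\lambda_2 \leq 2$.
  Then, for every $w \in S_n$, the value $\phi^\lambda(C_w)$ is a polynomial in $[2]$ and $[3]$ with nonnegative integer coefficients.
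  In particular, Conjecture~\ref{conj:haiman} holds for $\lambda$ and all $w$.
\end{theorem}

The new shapes are $(3, 2^j, 1^k)$ with $j \geq 1$ and $n \geq 11$.
At $q = 1$, the theorem says that their monomial immanants are nonnegative integer combinations of the Kazhdan--Lusztig immanants of \cite{rhoades-skandera}.

Here is the idea.
The characters $\phi^\lambda$ with at most three columns factor through an algebra of planar diagrams called webs.
On a single web they can be evaluated without any subtraction, by closing the web up in an annulus and simplifying.
The difficulty is that Kazhdan--Lusztig basis elements are not webs.
We show that each of them differs from a web, or from zero, only by diagrams which have a narrow horizontal cross-section (Theorem~\ref{thm:compare}).
The reason is that a reduced web which cannot be shortened in a harmless way has at least six corners, and the difference is pinched at the corners along its top and bottom.
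The characters of Theorem~\ref{thm:main} vanish on anything that narrow.

\subsection{Credits}
Webs and their basis are due to Kuperberg \cite{kuperberg}.
Their use for immanants goes back to Pylyavskyy \cite{pylyavskyy}.
Closing them up in an annulus to get symmetric functions is standard; see \cite{queffelec-rose}, and \cite{oh-yoon} for the link with chromatic symmetric functions.
Khovanov and Kuperberg \cite{khovanov-kuperberg} discovered that webs are not always dual canonical.
The method of stripping simple pieces off the boundary of a smallest bad web is theirs.
Theorem~\ref{thm:compare} adds a bound on how far the error can reach.
It can be seen as the next step after the theorem of Fan and Green \cite{fan-green}, that the Kazhdan--Lusztig basis projects to the diagram basis of the Temperley--Lieb algebra.

\section{The monomial characters}\label{sec:char}

Our ground field is $\KK = \mathbb{Q}(v)$, with $q = v^2$ and $[r] = (v^r - v^{-r})/(v - v^{-1})$.
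The \emph{Hecke algebra} $\HH_n$ has a basis $T_w$ indexed by $w \in S_n$, with the relation $T_s^2 = (q-1) T_s + q$ for each simple transposition $s$.
We write
\begin{equation}
  C_w = v^{-\ell(w)} \sum_{y \leq w} P_{y,w}(q)\, T_y
\end{equation}
for the \emph{Kazhdan--Lusztig basis}, which is called $C'_w$ in \cite{kazhdan-lusztig}.

The algebra $\HH_n$ is split semisimple.
Its irreducible characters $\chi^\mu$ are indexed by partitions of $n$ so that $\chi^{(n)}(T_s) = q$, and we write $f^\mu$ for their degrees.
The \emph{monomial characters} $\phi^\lambda$ are defined by
\begin{equation}
  \ch(x) = \sum_\mu \chi^\mu(x)\, s_\mu = \sum_\lambda \phi^\lambda(x)\, h_\lambda.
\end{equation}
Equivalently, $\chi^\mu = \sum_\lambda K_{\mu\lambda} \phi^\lambda$, where $K_{\mu\lambda}$ is the Kostka number.
They take values in $\mathbb{Z}[q]$ on the $T_w$, so that
\begin{equation}\label{eq:parity}
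  v^{\ell(w)} \phi^\lambda(C_w) \in \mathbb{Z}[q].
\end{equation}
When $w$ is the permutation attached to a Hessenberg function, the polynomial in \eqref{eq:parity} is the coefficient of $e_\lambda$ in the $q$-chromatic quasisymmetric function of the associated graph \cite{chss}.

For a composition $\alpha$ of $n$, let $C_\alpha$ be the basis element for the longest element of the Young subgroup $S_\alpha$, and let $[\alpha]! = \prod_i [\alpha_i]!$.
Then $C_\alpha / [\alpha]!$ is an idempotent, whose rank in the irreducible module of type $\mu$ is $K_{\mu\alpha}$.
Hence $\ch(C_\alpha) = [\alpha]!\, h_\alpha$.
Since the $\phi^\lambda$ form a basis of the space of traces, every trace $\psi$ on $\HH_n$ satisfies
\begin{equation}\label{eq:expand}
  \psi = \sum_{\lambda \vdash n} \frac{\psi(C_\lambda)}{[\lambda]!}\, \phi^\lambda.
\end{equation}

\section{A few facts about the Kazhdan--Lusztig basis}\label{sec:kl}

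The facts in this section are classical; see \cite{kazhdan-lusztig} and \cite{haiman}.
A \emph{left descent} of $w$ is a simple transposition $s$ with $sw < w$, and similarly on the right.

\begin{enumerate}[label=(K\arabic*),leftmargin=*]
  \item\label{k:mult}
    If $sw < w$, then $C_s C_w = [2] C_w$. Otherwise,
    \[
      C_s C_w = C_{sw} + \sum_{y < w,\ sy < y} \mu(y,w)\, C_y,
    \]
    where the $\mu(y,w)$ are nonnegative integers.
    The same holds on the right.
  \item\label{k:descent}
    Suppose that $y < w$, $sy > y$ and $sw < w$.
    Then $\mu(y,w)$ is $1$ if $y = sw$, and $0$ otherwise.
  \item\label{k:parabolic}
    The space $C_\alpha \HH_n C_\beta$ is spanned by those $C_w$ for which every simple transposition in $S_\alpha$ is a left descent of $w$, and every simple transposition in $S_\beta$ is a right descent.
  \item\label{k:sum}
    For a block permutation $u \oplus u'$, we have $C_{u \oplus u'} = C_u \otimes C_{u'}$.
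    The basis is permuted by the anti-automorphism $T_w \mapsto T_{w^{-1}}$ and by the automorphism $T_w \mapsto T_{w_0 w w_0}$.
  \item\label{k:ideal}
    Let $\II_n$ be the sum of the simple blocks of $\HH_n$ with $\mu_1 \geq 4$.
    Then $\II_n$ is spanned by the $C_w$ such that $w$ has a decreasing subsequence of length $4$.
\end{enumerate}
In \ref{k:ideal}, these $C_w$ lie in $\II_n$ by \cite[Proposition 4.1]{haiman} and its proof, and there are $\dim \II_n$ of them by the Robinson--Schensted correspondence.
We will use \ref{k:mult} and \ref{k:descent} through the following form of the star operation.

\begin{lemma}\label{lem:star}
  Let $s, t$ be adjacent simple transpositions, and suppose that $s$ is a left descent of $w$ while $t$ is not. Then
  \begin{equation}
    C_t C_w = C_{w^\star} + \sum_y c_y C_y
  \end{equation}
  for some $w^\star \in S_n$, where the $c_y$ are nonnegative integers and every $y$ in the sum has both $s$ and $t$ as left descents.
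\end{lemma}
\begin{proof}
  Every term in \ref{k:mult} has the left descent $t$.
  By \ref{k:descent}, only the terms indexed by $tw$ and $sw$ can fail to have the left descent $s$.
  Let $u$ be the shortest element of the coset $\langle s,t \rangle w$, so that $w$ is $su$ or $stu$.
  If $w = su$, then $sw = u$ does not occur, and we take $w^\star = tw$.
  If $w = stu$, then $tw$ has both descents, and we take $w^\star = sw$.
\end{proof}

\section{A bit of topology: webs}\label{sec:webs}

A \emph{web} in a surface is an embedded directed trivalent graph in which each vertex is a source or a sink.
It may include directed circles, and it may have \emph{legs}, which are edge ends at prescribed points of the boundary.
We consider $\KK$-linear combinations of webs, up to isotopy and up to three local relations:
\begin{itemize}[nosep,label=--]
  \item a circle bounding an empty disc can be erased, giving a factor $[3]$;
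  \item a bigon face can be collapsed to an edge, giving a factor $[2]$;
  \item a web with a square face is the sum of the two webs obtained by erasing a pair of opposite sides of the square.
\end{itemize}
(Kuperberg's bigon is $-[2]$; replace $v$ by $-v$ to compare.)
A web is \emph{reduced} if none of these relations can be used to simplify it.

\begin{theorem}\label{thm:basis}
  \hspace{0em}
  \begin{enumerate}[(a),nosep]
    \item \textup{(\cite{kuperberg})}
      In a disc, the reduced webs with given legs form a basis.
      Their number is the dimension of the space of $SL_3$-invariants in the corresponding tensor product of copies of $\mathbb{C}^3$ and its dual.
    \item \textup{(\cite[Section 9]{sikora-westbury})}
      For webs without legs in an annulus, the resulting space is the polynomial ring $\KK[x_+, x_-]$, where $x_+$ and $x_-$ are the core circle with its two directions, and multiplication is nesting.
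  \end{enumerate}
\end{theorem}

\subsection{Webs in a rectangle}
We put the legs on the top and bottom sides of a rectangle, and record them as sequences of signs, with $+$ for upward and $-$ for downward.
Let $\WW(\sigma, \tau)$ be the space of webs with top $\sigma$ and bottom $\tau$.
The product $xy$ is $x$ stacked above $y$, and $x \otimes y$ is $x$ placed to the left of $y$.
We write $x^*$ for $x$ reflected top to bottom, with all edges then reversed.
The \emph{size} of a sign sequence is
\begin{equation}
  |\sigma| = (\text{number of $+$ signs}) + 2\,(\text{number of $-$ signs}).
\end{equation}
Let $\VV_k$ be the span of the webs with at most $k$ vertices, the legs being understood from context.
None of the relations creates vertices, so $\VV_k$ has a basis of reduced webs.

We name a few small webs, written as maps from bottom to top:
\begin{itemize}[nosep,label=--]
  \item $\wY \colon (-) \to (+,+)$ and $\wYb \colon (+) \to (-,-)$ have one vertex each;
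  \item $\wU$, from $\varnothing$ to $(+,-)$ or $(-,+)$, is a cup with no vertex;
  \item $\wT \colon \varnothing \to (+,+,+)$ has one vertex, and is a cup followed by $\wY$;
  \item $\wH = (\id_+ \otimes \wY^*)(\wY \otimes \id_+) \colon (-,+) \to (+,-)$ has two vertices, and so does its mirror image $(+,-) \to (-,+)$, which we also call $\wH$.
\end{itemize}
In formulas, identity strands on either side are often omitted, and each $\wU$ and $\wH$ has whichever direction fits.
The relations give
\begin{equation}\label{eq:small}
\begin{gathered}
  \wY^* \wY = [2], \qquad \wU^* \wU = [3], \qquad \wT^* \wT = [2][3], \\
  \wH \wU = [2]\, \wU, \qquad \wH \wH = \id + \wU \wU^*.
\end{gathered}
\end{equation}

\subsection{Closing up}
A web $x \in \WW(\sigma, \sigma)$ has a \emph{closure} $\cl(x) \in \KK[x_+, x_-]$, obtained by gluing the top of the rectangle to the bottom.
We name the circles so that $\cl(\id_\pm) = x_\pm$.
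Clearly $\cl(xy) = \cl(yx)$ whenever both products make sense.

\begin{lemma}\label{lem:positive}
  The closure of a single web is a polynomial in $[2]$, $[3]$, $x_+$, $x_-$ with nonnegative integer coefficients.
\end{lemma}
\begin{proof}
  The relations have coefficients of this kind, so it is enough to show that a reduced web in the annulus is a union of core circles.
  Fill in the two holes to get a sphere.
  For a connected component with at least one vertex, Euler's formula gives $\sum_f (6 - |f|) = 12$, where $f$ runs over the faces of that component.
  Each face has an even number $|f| \geq 2$ of sides, so at least three faces are bigons or squares, and one of these contains neither hole.
  If it is empty, the web is not reduced.
  If not, repeat the argument with a component inside it.
  This ends at an empty bigon, square or contractible circle.
\end{proof}

The same argument shows that a reduced web in a disc has no component without legs.

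\section{The monomial characters, revisited}\label{sec:closure}

The algebra $\HH_n$ is generated by the $C_{s_i}$.
The defining relations are that $C_{s_i}^2 = [2] C_{s_i}$, that distant generators commute, and that
$C_s C_t C_s - C_s = C_t C_s C_t - C_t$ for adjacent $s, t$.
The webs $\wY \wY^*$, placed on strands $i$ and $i+1$, satisfy these relations.
Indeed, by the square relation both sides of the last one become $\wT \wT^*$.
So, we have an algebra map
\begin{equation}
  \Phi \colon \HH_n \to \WW(+^n, +^n), \qquad \Phi(C_{s_i}) = \wY \wY^*.
\end{equation}

Let $\alpha$ be a composition of $n$ with parts in $\{1,2,3\}$.
It determines a sign sequence $\sigma$, by writing $+$ for each $1$, $-$ for each $2$, and nothing for each $3$.
We call $\alpha$ a \emph{padding} of $\sigma$.
Let $\iota_\alpha \in \WW(+^n, \sigma)$ be the tensor product of $\id_+$, $\wY$ or $\wT$ over the parts of $\alpha$, according as the part is $1$, $2$ or $3$.
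Then
\begin{equation}\label{eq:iota}
  \iota_\alpha^* \iota_\alpha = [\alpha]!\, \id_\sigma, \qquad \iota_\alpha \iota_\alpha^* = \Phi(C_\alpha).
\end{equation}

\begin{proposition}\label{prop:closure}
  The map $\Phi$ is onto, with kernel $\II_n$. For all $x \in \HH_n$,
  \begin{equation}\label{eq:closure}
    \cl(\Phi(x)) = \sum_{\lambda = (3^m, 2^j, 1^k) \vdash n} \phi^\lambda(x)\, x_+^k x_-^j.
  \end{equation}
\end{proposition}
\begin{proof}
  First take $n = 4$, and consider the idempotents $e = C_{(3,1)}/[3]!$ and $e' = C_{(1,3)}/[3]!$.
  The web $\iota_{(3,1)}^* \iota_{(1,3)}$ is one strand with a bigon on it, so $\Phi(e e' e) = [3]^{-2} \Phi(e)$.
  Both idempotents fix $C_{(4)}$, so $\Phi(C_{(4)}) = 0$.
  It follows that, for any $n$, the map $\Phi$ kills $C_\alpha$ whenever $\alpha$ has a part at least $4$.

  For $\lambda = (3^m, 2^j, 1^k)$, equation \eqref{eq:iota} gives $\cl(\Phi(C_\lambda)) = [\lambda]!\, x_+^k x_-^j$.
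  Each coefficient of $\cl \circ\, \Phi$ is a trace, so \eqref{eq:closure} follows from \eqref{eq:expand}.

  By \eqref{eq:closure}, every $\phi^\lambda$ with $\lambda_1 \leq 3$ vanishes on $\ker \Phi$.
  Hence so does every $\chi^\mu$ with $\mu_1 \leq 3$, and $\ker \Phi \subseteq \II_n$.
  By Theorem~\ref{thm:basis} and Schur--Weyl duality,
  \begin{equation}
    \dim \WW(+^n, +^n) = \sum_{\mu_1 \leq 3} (f^\mu)^2 = \dim \HH_n / \II_n,
  \end{equation}
  which forces $\ker \Phi = \II_n$ and makes $\Phi$ onto.
\end{proof}

Now, let $\JJ_n \subseteq \WW(\sigma, \tau)$ be the span of all products $xy$ with $x \in \WW(\sigma, \rho)$ and $y \in \WW(\rho, \tau)$, where $\rho$ is any sign sequence with $|\rho| \leq n - 6$.
We call its elements \emph{narrow}.
Narrow elements stay narrow when webs are stacked above or below them.

\begin{lemma}\label{lem:narrow}
  If $z \in \WW(+^n, +^n)$ is narrow, then $\cl(z)$ only involves monomials $x_+^k x_-^j$ with $k + 2j \leq n - 6$.
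\end{lemma}
\begin{proof}
  Let $z = xy$ pass through $\rho$, and let $\alpha$ be the padding of $\rho$ with no part equal to $3$.
  Then $[\alpha]! \cl(z) = \cl(\iota_\alpha\, y x\, \iota_\alpha^*)$, which is the closure of a web on $|\rho|$ upward strands.
  Apply Proposition~\ref{prop:closure} with $|\rho|$ in place of $n$.
\end{proof}

\section{The Kazhdan--Lusztig basis on other boundaries}\label{sec:canonical}

Our induction will change the legs of a web, so we need a version of the Kazhdan--Lusztig basis for each choice of legs.
Fix $n$.
Say that $\sigma$ \emph{fits} in $n$ if it has a padding of total $n$, that is, if $n - |\sigma|$ is a nonnegative multiple of $3$.
Given such paddings $\alpha$ of $\sigma$ and $\beta$ of $\tau$, consider
\begin{equation}
  \Theta_{\alpha,\beta} \colon \WW(\sigma, \tau) \to \WW(+^n, +^n), \qquad x \mapsto \iota_\alpha\, x\, \iota_\beta^*.
\end{equation}
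By \eqref{eq:iota}, this map is injective, with image $\Phi(C_\alpha \HH_n C_\beta)$.
By \ref{k:ideal} and Proposition~\ref{prop:closure}, the nonzero $\Phi(C_w)$ form a basis of $\WW(+^n, +^n)$.
By \ref{k:parabolic}, the image of $\Theta_{\alpha,\beta}$ is spanned by the members of this basis for which $w$ has the descents prescribed by $\alpha$ and $\beta$.
We call their preimages \emph{canonical for $(\alpha, \beta)$}.
They form a basis of $\WW(\sigma, \tau)$.

\subsection{Attaching a vertex or a cup on top}

\begin{lemma}\label{lem:top}
  Let $\alpha'$ be obtained from $\alpha$ by one of the replacements
  \begin{equation}
  \begin{gathered}
    (2) \to (1,1), \qquad (3) \to (1,2), \qquad (3) \to (2,1), \\
    (3,1) \to (2,2), \qquad (1,3) \to (2,2),
  \end{gathered}
  \end{equation}
  and let $F$ be $\wY$, $\wU$, $\wU$, $\wYb$, $\wYb$ respectively, placed at that position.
  If $b$ is canonical for $(\alpha, \beta)$, then $Fb$ is canonical for $(\alpha', \beta)$.
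\end{lemma}
\begin{proof}
  In the first three cases $\iota_{\alpha'} F = \iota_\alpha$, so $\Theta_{\alpha',\beta}(Fb) = \Theta_{\alpha,\beta}(b)$.

  In the fourth case, number the four strands involved from $1$ to $4$.
  Then $\iota_{\alpha'} \wYb = \Phi(C_{s_3})\, \iota_\alpha$, since the two sides are isotopic.
  Write $\Theta_{\alpha,\beta}(b) = \Phi(C_w)$, so that $s_1$ and $s_2$ are left descents of $w$.
  Note that $\Phi(C_y) = 0$ whenever $s_1, s_2, s_3$ are all left descents of $y$, by \ref{k:parabolic}.
  In particular $s_3$ is not a left descent of $w$, and Lemma~\ref{lem:star} gives
  \begin{equation}
    \Theta_{\alpha',\beta}(\wYb b) = \Phi(C_{w^\star}) + \sum_y c_y \Phi(C_y),
  \end{equation}
  where each $y$ has the left descents $s_2$ and $s_3$.
  The left-hand side is in the image of $\Theta_{\alpha',\beta}$, so each $y$ which really contributes also has the left descent $s_1$.
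  Thus the sum vanishes.
  Finally, $\wYb b \neq 0$ because $\wYb^* \wYb = [2]$.
  The fifth case is the mirror image of the fourth.
\end{proof}

\begin{lemma}\label{lem:padding}
  The canonical basis of $\WW(\sigma, \tau)$ does not depend on where the parts equal to $3$ are placed in $\alpha$ and $\beta$.
\end{lemma}
\begin{proof}
  By symmetry, it is enough to move a $3$ past an adjacent part of $\alpha$.
  Suppose that this part is a $1$.
  By Lemma~\ref{lem:top}, the injective map $x \mapsto \wYb x$ sends the canonical bases for $(\ldots,3,1,\ldots)$ and for $(\ldots,1,3,\ldots)$ to two subsets of one basis.
  These subsets span the same space, so they are equal.
  If the part is a $2$, then argue in the same way with $x \mapsto \wY x$, using the fact, just proved, that $(\ldots,3,1,1,\ldots)$ and $(\ldots,1,1,3,\ldots)$ give the same basis.
\end{proof}

From now on we just say \emph{$n$-canonical}.
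By \ref{k:sum}, this notion is preserved by $x \mapsto x^*$ and by the left-right mirror.
So, each statement about the top of a web has a version for the bottom, and each statement about its left side has a version for the right.

\subsection{Attaching a strand or a vertex on the side}

\begin{lemma}\label{lem:side}
  Consider the operations
  \begin{equation}
    x \mapsto \id_+ \otimes x, \qquad
    x \mapsto \id_- \otimes x, \qquad
    x \mapsto (\id_+ \otimes x)(\wY \otimes \id),
  \end{equation}
  where in the last one the bottom of $x$ starts with $+$.
  Let $d$ be $1$, $2$, $1$ respectively.
  Each operation sends $(n-d)$-canonical elements to $n$-canonical elements, and sends $\JJ_{n-d}$ into $\JJ_n$.
\end{lemma}
\begin{proof}
  The operations send distinct reduced webs to distinct reduced webs, so they are injective.
  Use paddings with every $3$ on the right, and suppose that $x$ corresponds to $\Phi(C_w)$.
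  The three results correspond to the images under $\Phi$ of
  \begin{equation}
    C_{1 \oplus w}, \qquad C_{21 \oplus w}, \qquad C_{1 \oplus w}\, C_{s_1}.
  \end{equation}
  The last of these is $C_{(1 \oplus w) s_1}$ by \ref{k:mult}, since no permutation below $1 \oplus w$ has $s_1$ as a descent.
  For the second claim, a factorization of $x$ through $\rho$ gives a factorization of the result through a sequence of size $|\rho| + d$.
\end{proof}

\subsection{Attaching an \texorpdfstring{$\wH$}{H}}
This is the only operation which can create extra terms.
Let $p$ be a pair of adjacent top legs with opposite signs.
We write $\wH_p$ and $\wU_p$ for the webs placed there, and $\UU_p$ for the space of all elements of the form $\wU_p x$.
Note that $\UU_p$ is spanned by the reduced webs which have a cup at $p$.

\begin{lemma}\label{lem:H}
  Let $b \notin \UU_p$ be $n$-canonical. Then
  \begin{equation}
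    \wH_p\, b = b^\star + \wU_p\, a,
  \end{equation}
  where $b^\star \notin \UU_p$ is $n$-canonical, and $a$ is a nonnegative integer combination of $n$-canonical elements.
\end{lemma}
\begin{proof}
  Up to a mirror, we can choose the padding $\alpha$ so that it reads $(2,1)$ at $p$.
  Let $\alpha'$ and $\alpha''$ have $(1,2)$ and $(3)$ there instead.
  Let $s$ and $t$ be the first and second simple transpositions on these three strands.
  Then $\iota_{\alpha'} \wH_p = \Phi(C_t)\, \iota_\alpha$, and $\iota_\alpha \wU_p = \iota_{\alpha''} = \iota_{\alpha'} \wU_p$.

  Write $\Theta_{\alpha,\beta}(b) = \Phi(C_w)$.
  Then $s$ is a left descent of $w$.
  If $t$ were one too, then $\Phi(C_w)$ would be in the image of $\Theta_{\alpha'',\beta}$, and $b$ would be in $\UU_p$.
  So Lemma~\ref{lem:star} applies.
  The nonzero terms of $\Phi(C_t C_w)$ are in the image of $\Theta_{\alpha',\beta}$, and those with both descents are in the image of $\Theta_{\alpha'',\beta}$.
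  This gives the formula, with $b^\star$ canonical or zero.
  If $b^\star$ were in $\UU_p$, then $\wH_p \wH_p\, b$ would be too, and so would $b$, by \eqref{eq:small}.
\end{proof}

\section{A technical lemma proved by counting corners}\label{sec:corners}

A \emph{gap} of a web in a rectangle is the stretch of boundary between two cyclically consecutive legs.
A gap is \emph{inner} if it is contained in the top side or in the bottom side, and \emph{outer} otherwise.
Suppose that the face next to a gap is bounded by the gap and by one path in the web.
If this path has $0$, $1$ or $2$ vertices, then we call the gap an \emph{arc}, a \emph{fork} or a \emph{corner} respectively.
Along the top, these look like $\wU$, like $\wY$ or $\wYb$, and like $\wH$.

\begin{lemma}\label{lem:corners}
  Every nonempty reduced web in a rectangle has at least one of the following:
  \begin{enumerate}[(a),nosep]
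    \item an arc or a fork at an inner gap;
    \item legs on both the top and the bottom, and an arc or a fork at an outer gap;
    \item two corners at inner gaps, both on the top or both on the bottom.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Give weights $3$, $2$, $1$ to arcs, forks and corners, and weight $0$ to other gaps.
  We claim that the total weight is at least $6$, which is the usual curvature count for webs \cite{kuperberg}.

  Suppose first that the web is connected, with $N$ vertices, $L$ legs and $M$ internal faces.
  Euler's formula gives $6M + 3L - 3N = 6$.
  Let $\nu(g)$ be the number of vertices along the face next to the gap $g$.
  Then $3N = \sum_f |f| + \sum_g \nu(g)$, so that
  \begin{equation}
    \sum_{\text{internal faces } f} (6 - |f|) + \sum_{\text{gaps } g} (3 - \nu(g)) = 6.
  \end{equation}
  Internal faces have at least six sides, and the claim follows.
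  If the web is disconnected, then at least two of its components have legs which are cyclically consecutive.
  All but one of the gaps of such a component are gaps of the whole web, with the same face.
  Thus, each of these two components contributes at least $6 - 3$.

  Now, suppose that (a) and (b) fail.
  If there are legs on both the top and the bottom, then the two outer gaps have weight at most $1$ each.
  This leaves at least four inner corners, and two of them are on the same side.
  Otherwise there is only one outer gap, of weight at most $3$.
  This leaves at least three inner corners, all on the same side.
\end{proof}

\section{Canonical elements are webs, up to narrow terms}\label{sec:compare}

We now have everything needed to compare the two bases.

\begin{theorem}\label{thm:compare}
  Let $\sigma$ and $\tau$ fit in $n$, and let $W \in \WW(\sigma, \tau)$ be a reduced web with $k$ vertices.
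  Then there is an $n$-canonical element $b_W$ such that
  \begin{equation}
    W - b_W \in \VV_{k-1} \cap \JJ_n.
  \end{equation}
  The map $W \mapsto b_W$ is a bijection from reduced webs to $n$-canonical elements.
\end{theorem}
\begin{proof}
  The second claim follows from the first, since the $b_W$ are unitriangular with respect to the reduced webs, and so form a basis.
  We prove the first claim for all $n$, $\sigma$, $\tau$ together, by induction on $k$ and then on the number of legs.
  By unitriangularity again, we may assume that
  \begin{equation}\label{eq:spanned}
    \text{for $k' < k$ and any legs, $\VV_{k'}$ is spanned by $n$-canonical elements.}
  \end{equation}

  If $W$ is empty, then it corresponds to $\Phi(C_{(3,\ldots,3)})$, and it is canonical.
  Otherwise, we follow the cases of Lemma~\ref{lem:corners}.

  \medskip\noindent
  \textit{Cases (a) and (b).}
  Up to symmetry, $W$ is obtained from a smaller reduced web $W'$ by one of the operations of Lemma~\ref{lem:top} or Lemma~\ref{lem:side}.
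  (The two legs of a fork on the left side have opposite signs, so the fork is the third operation of Lemma~\ref{lem:side} or its reflection.)
  In case (a), the legs of $W'$ still fit in $n$, and Lemma~\ref{lem:padding} lets us put a $3$ wherever it is needed.
  In case (b), they fit in $n-d$.
  The operation preserves canonical elements and narrow elements, and it adds a fixed number of vertices.
  So, we can take $b_W$ to be the image of $b_{W'}$.

  \medskip\noindent
  \textit{Case (c).}
  Up to symmetry, $W$ has two corners on the top.
  Let $p$ be either one of them, and write $W = \wH_p W'$.
  Here $W'$ is reduced, with $k-2$ vertices.
  It has no cup at $p$, since that would give a bigon in $W$.
  The element $b' = b_{W'}$ involves $W'$ with coefficient $1$, so $b' \notin \UU_p$.
  Lemma~\ref{lem:H} then gives
  \begin{equation}\label{eq:step}
    W = b^\star + \wU_p\, a + \wH_p (W' - b'),
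  \end{equation}
  and the last term is in $\VV_{k-1} \cap \JJ_n$.

  Let us check that $\wU_p\, a \in \VV_{k-2}$.
  Applying $\wH_p$ to $\wH_p\, b' = b^\star + \wU_p\, a$ and using \eqref{eq:small}, we get
  \begin{equation}
    \wH_p\, b^\star + [2]\, \wU_p\, a = b' + \wU_p \wU_p^*\, b' \in \VV_{k-2}.
  \end{equation}
  By Lemmas~\ref{lem:top} and \ref{lem:H}, both $\wH_p\, b^\star$ and $\wU_p\, a$ are nonnegative integer combinations of canonical elements, so nothing cancels on the left.
  By \eqref{eq:spanned}, each of the two terms is in $\VV_{k-2}$.
  Capping off the cup shows that $a \in \VV_{k-2}$, and so $\wU_p\, a \in \VV_{k-2}$ for either direction of the cup.

  Thus $b^\star \in W + \VV_{k-1}$.
  This coset contains at most one canonical element, by \eqref{eq:spanned} and because $W \notin \VV_{k-1}$.
  So, the two corners $p$ and $p'$ give the same element $b^\star$, which we take as $b_W$.

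  It remains to show that $R = W - b_W$ is narrow.
  By \eqref{eq:step}, it lies in both $\UU_p + \JJ_n$ and $\UU_{p'} + \JJ_n$.
  The web $\pi_p = \wU_p \wU_p^* / [3]$ acts as the identity on $\UU_p$ and preserves $\JJ_n$, and likewise for $p'$.
  Hence
  \begin{equation}
    R \equiv \pi_p R \equiv \pi_{p'} R \pmod{\JJ_n}.
  \end{equation}
  If $p$ and $p'$ have no leg in common, then $\pi_p \pi_{p'}$ factors through a sequence of size $|\sigma| - 6 \leq n - 6$.
  So $R \equiv \pi_p \pi_{p'} R \equiv 0$.
  If they have a leg in common, then straightening two zigzags gives $\pi_p \pi_{p'} \pi_p = [3]^{-2} \pi_p$.
  So $R \equiv [3]^{-2} R$, and again $R \equiv 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Write $\lambda = (3^m, 2^j, 1^k)$ with $m \leq 1$, so that $k + 2j \geq n - 3$.
  By Proposition~\ref{prop:closure}, the value $\phi^\lambda(C_w)$ is the coefficient of $x_+^k x_-^j$ in $\cl(\Phi(C_w))$.
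  If $w$ has a decreasing subsequence of length $4$, then this is zero.
  Otherwise $\Phi(C_w)$ is $n$-canonical, so it is $b_W$ for a unique reduced web $W \in \WW(+^n, +^n)$.
  By Theorem~\ref{thm:compare} and Lemma~\ref{lem:narrow},
  \begin{equation}\label{eq:rule}
    \phi^\lambda(C_w) = (\text{coefficient of $x_+^k x_-^j$ in $\cl(W)$}).
  \end{equation}
  By Lemma~\ref{lem:positive}, this is a sum of products $[2]^a [3]^b$.

  Each such product is a Laurent polynomial in $v$ whose exponents all have the parity of $a$, and whose coefficients at those exponents are symmetric and unimodal about $v^0$.
  There is no cancellation, so \eqref{eq:parity} shows that $a \equiv \ell(w) \pmod 2$ for every product which occurs.
  The sum is therefore symmetric and unimodal as well, and multiplying by $v^{\ell(w)}$ gives the statement of Conjecture~\ref{conj:haiman}.
\end{proof}

\begin{remark}
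  Equation \eqref{eq:rule} is the promised rule: close up $W$, remove circles, bigons and squares in any order, and add up the weights of the outcomes which have $k$ circles in one direction and $j$ in the other.
  For $w = 3412$, the web is $\Phi(C_{s_2} C_{s_1} C_{s_3} C_{s_2})$, and its closure is $[2]^2 x_+ + [2]^2 x_-^2$.
  This gives the value $q(1+q)^2$ for each of the shapes $(3,1)$ and $(2,2)$, in agreement with the example in \cite{mcnulty-ten}.
\end{remark}

\section{Where the argument stops}\label{sec:stop}

The number $6$ in the definition of narrow elements cannot be increased.
In $\HH_8$, the product of the $C_{s_i}$ along the word
\begin{equation}
  3, 2, 1, 5, 4, 3, 2, 6, 5, 4, 3, 7, 6, 5
\end{equation}
maps to a reduced web.
This word is the hexagon of Billey and Warrington \cite{billey-warrington}, and the product is $C_w + C_{(1,3,3,1)}$ rather than $C_w$ (see Braden's appendix to \cite{williamson}).
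The extra term factors through a sequence of size $2 = 8 - 6$, and it contributes $([2][3])^2$ to $\phi^{(3,3,1,1)}$.
So, the rule \eqref{eq:rule} is false as soon as the third column has two cells.

For a general shape with three columns, Theorem~\ref{thm:compare} only writes $\phi^\lambda(C_w)$ as a nonnegative quantity minus the contribution of the narrow element $W - b_W$.
We do not know how to control this subtraction.

\begin{question}
  For a reduced web $W \in \WW(+^n, +^n)$, can the terms of $\cl(W - b_W)$ be matched injectively with outcomes of the simplification of $\cl(W)$, preserving the circles and the power of $v$?
\end{question}

A positive answer would give the nonnegativity in Conjecture~\ref{conj:haiman} for all shapes with three columns.

\begin{thebibliography}{99}

\bibitem{abreu-nigro}
A.~Abreu and A.~Nigro, \textit{A geometric approach to characters of Hecke algebras}, arXiv:2205.14835.

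\bibitem{billey-warrington}
S.~Billey and G.~Warrington, \textit{Kazhdan--Lusztig polynomials for 321-hexagon-avoiding permutations}, J. Algebraic Combin. 13 (2001), 111--136.

\bibitem{brosnan-chow}
P.~Brosnan and T.~Chow, \textit{Unit interval orders and the dot action on the cohomology of regular semisimple Hessenberg varieties}, Adv. Math. 329 (2018), 955--1001.

\bibitem{chss}
S.~Clearman, M.~Hyatt, B.~Shelton and M.~Skandera, \textit{Evaluations of Hecke algebra traces at Kazhdan--Lusztig basis elements}, Electron. J. Combin. 23 (2016), P2.7.

\bibitem{css}
S.~Clearman, B.~Shelton and M.~Skandera, \textit{Path tableaux and combinatorial interpretations of immanants for class functions on $S_n$}, Proceedings of FPSAC 2011.

\bibitem{fan-green}
C.~K.~Fan and R.~M.~Green, \textit{Monomials and Temperley--Lieb algebras}, J. Algebra 190 (1997), 498--517.

\bibitem{guay-paquet}
M.~Guay-Paquet, \textit{A second proof of the Shareshian--Wachs conjecture, by way of a new Hopf algebra}, arXiv:1601.05498.

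\bibitem{haiman}
M.~Haiman, \textit{Hecke algebra characters and immanant conjectures}, J. Amer. Math. Soc. 6 (1993), 569--595.

\bibitem{hikita}
T.~Hikita, \textit{A proof of the Stanley--Stembridge conjecture}, arXiv:2410.12758.

\bibitem{kazhdan-lusztig}
D.~Kazhdan and G.~Lusztig, \textit{Representations of Coxeter groups and Hecke algebras}, Invent. Math. 53 (1979), 165--184; and, for nonnegativity, \textit{Schubert varieties and Poincar\'e duality}, Proc. Sympos. Pure Math. 36 (1980), 185--203.

\bibitem{khovanov-kuperberg}
M.~Khovanov and G.~Kuperberg, \textit{Web bases for $\mathfrak{sl}(3)$ are not dual canonical}, Pacific J. Math. 188 (1999), 129--153.

\bibitem{kuperberg}
G.~Kuperberg, \textit{Spiders for rank 2 Lie algebras}, Comm. Math. Phys. 180 (1996), 109--151.

\bibitem{mcnulty-hooks}
K.~McNulty, \textit{A proof of Haiman's conjecture for hook shapes}, arXiv:2612.11330.

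\bibitem{mcnulty-ten}
K.~McNulty, \textit{Haiman's conjecture for $n \leq 10$: Kazhdan--Lusztig positivity of monomial immanants}, arXiv:2610.41555.

\bibitem{oh-yoon}
J.~Oh and S.~Yoon, \textit{Chromatic symmetric functions for annular webs}, arXiv:2609.22708.

\bibitem{openai}
OpenAI, \textit{Elementary positivity of chromatic quasisymmetric functions}, preprint, September 2026, \url{github.com/openai/math}.

\bibitem{pylyavskyy}
P.~Pylyavskyy, \textit{$A_2$-web immanants}, Discrete Math. 310 (2010), 2183--2197.

\bibitem{queffelec-rose}
H.~Queffelec and D.~Rose, \textit{Sutured annular Khovanov--Rozansky homology}, Trans. Amer. Math. Soc. 370 (2018), 1285--1319.

\bibitem{rhoades-skandera}
B.~Rhoades and M.~Skandera, \textit{Kazhdan--Lusztig immanants and products of matrix minors}, J. Algebra 304 (2006), 793--811.

\bibitem{sikora-westbury}
A.~Sikora and B.~Westbury, \textit{Confluence theory for graphs}, Algebr. Geom. Topol. 7 (2007), 439--478.

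\bibitem{williamson}
G.~Williamson, \textit{Modular intersection cohomology complexes on flag varieties}, with an appendix by T.~Braden, Math. Z. 272 (2012), 697--727.

\end{thebibliography}

\end{document}
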